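\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\bN{{\bf N}}
\def\bv{{\bf v}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\cB{{\cal B}}
\def\cR{{\cal R}}
\def\ep{\epsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Exp{\mathop{\rm Exp}\nolimits}
\def\const{{\rm const}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Form factors in the staircase model, quantum affine algebra\\ and central charges of the minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $C$-function of the staircase (roaming trajectories) model, defined by the complete form factor series for the trace of the energy-momentum tensor. We prove that, as the roaming parameter tends to infinity, this function develops infinitely many plateaus, whose heights are exactly the central charges $1-6/p(p+1)$ of the unitary minimal models. We also evaluate the $c$-theorem series of every step of the staircase, with all numbers of particles included. To do this we make the rapidity periodic. The series then becomes the variance of the energy in a level two module of $U_q(\widehat{sl}_n)$, and an exact identity between form factors allows us to return to the infinite line.
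\end{abstract}

\section{Introduction}

A massive integrable quantum field theory has two descriptions. At long distances it is specified by its $S$ matrix, and its correlation functions are series in form factors~\cite{Smirnov}. At short distances it is expected to be a perturbed conformal field theory. The basic test of the agreement between the two is the $c$-theorem sum rule~\cite{Zam86,Cardy}: a certain form factor series must add up to the central charge. This test is usually carried out by integrating the first few terms numerically.

A particularly demanding case is the staircase model of Al.~Zamolodchikov~\cite{AlZ}. It is the sinh-Gordon model continued to the circle $|b|=1$, and it depends on a real parameter~$\theta_0$. From the thermodynamic Bethe ansatz Zamolodchikov concluded that for large $\theta_0$ its renormalization group trajectory visits all the unitary minimal models $\cM_p$ in turn. The form factors of the model are given by the same free field formulas as for real~$b$~\cite{Luk97,FL}, and it is one of the models covered by the algebraic construction of Lashkevich and Pugai~\cite{LP}. If the interpretation of~\cite{AlZ} is right, these formulas must contain the whole sequence
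\begin{equation}
c_p=1-\frac6{p(p+1)}.
\end{equation}

The first step of the staircase is a free fermion~\cite{ADM}. Every other step is an infinite series of multiple integrals. The closest earlier work is that of Dorey, Siviour and Tak\'acs~\cite{DST} (see also~\cite{HDT}). They determined the regions of rapidity space in which each term is concentrated for large $\theta_0$, and recognized on the second step the form factors of the tricritical Ising flow~\cite{DMS}. Numerically they obtained $0.6999$ and $0.799$ for the second and third plateaus. For the fourth step they reached the first term, $0.047$, of the expected~$4/70$. Related series for the $SU(n)_2$ homogeneous sine-Gordon models were tested numerically in~\cite{CFK,CF}. On the rigorous side, Kozlowski~\cite{Koz} proved the convergence of the two-point series for real~$b$, by estimates that do not give the value of the sum.

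Here we prove that the $C$-function has the predicted plateaus for all~$p$ (Theorem~\ref{th:stair}), and we sum the series of each step (Theorem~\ref{th:sum}). The thermodynamic Bethe ansatz is not used.

The idea is the following. A term of the sum rule is the squared modulus of a derivative of a free field trace with respect to the temperature. Hence the series looks like the Parseval identity for the part of the energy that belongs to the algebra of currents. This becomes literally true when the rapidity lives on a circle, where the sum is computed from characters. The difficulty is to show that no weight escapes to large numbers of particles when the circle grows. We obtain this from an exact identity, Lemma~\ref{lem:identity}.

Several ingredients are borrowed. Form factors as traces are due to Lukyanov~\cite{Luk95}, and the description of states as operators on a half-line space comes from lattice models~\cite{JM}. The variation of the temperature in form factors was introduced by Niedermaier~\cite{Nied}. Our currents generate a $q$-analog of the $Z$-algebra of Lepowsky and Wilson~\cite{LW}. Their realization in a product of two level one modules resembles the coset construction of~\cite{JS} and, at $q=1$, the construction of~\cite{DLMN} for the lattice~$\sqrt2A_k$.

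In Section~\ref{sec:ff} we fix the notation and state the theorems. Section~\ref{sec:line} gives an upper bound for the whole series and the limit of its terms. In Section~\ref{sec:circle} we construct the currents and the particle basis on a circle, and in Section~\ref{sec:uq} we evaluate the sum there. Section~\ref{sec:limit} removes the periodicity. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Form factors and the $C$-function}
\label{sec:ff}

The model has one particle, of unit mass, with the $S$ matrix
\begin{equation}
S(\theta)=\frac{\sinh\theta-\i\cosh\theta_0}{\sinh\theta+\i\cosh\theta_0},\qquad\theta_0>0 .
\end{equation}
In the notation of~\cite{LP} this corresponds to $r=\frac12+\i\theta_0/\pi$.

We need the minimal form factors at an inverse temperature~$\beta$. Throughout the paper $\beta$ lies in a small complex disc around $2\pi$, and we omit the superscript $\beta$ when $\beta=2\pi$. The letter $\kappa$ denotes positive constants. Put $\chi_0(t)=1$, $\chi_1(t)=-1/(2\cosh\frac{\pi t}2)$ and
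\begin{equation}
R^\beta_j(\zeta)=\exp\left(-\int_{-\infty}^\infty\frac{\chi_j(t)\,\e^{\i t\zeta}}{t(1-\e^{-\beta t})}\,dt\right),
\qquad0<\Im\zeta<\Re\beta,
\label{Rj}
\end{equation}
where the integral is the mean over the contours passing above and below $t=0$. Taking residues and substituting $t\to-t$, we find
\begin{equation}
R_0^\beta(\zeta)=-2\i\sinh\frac{\pi\zeta}\beta,\qquad
R_j^\beta(\i\beta-\zeta)=R_j^\beta(\zeta),\qquad
R_1^\beta(\zeta)=\i\tanh\Bigl(\frac\zeta2-\frac{\i\pi}4\Bigr)R_1^\beta(-\zeta).
\label{Rprop}
\end{equation}
Thus $R_1^\beta$ is holomorphic for $0\le\Im\zeta\le\Re\beta$, and $1/R_1^\beta$ is holomorphic for $-\pi\le\Im\zeta\le\Re\beta+\pi$. A shift of the contour gives, for $|\Re\zeta|\to\infty$ and bounded $\Im\zeta$,
\begin{equation}
R_j^\beta(\zeta)=\e^{\chi_j(0)\Upsilon(\zeta)}\bigl(1+O(\e^{-|\Re\zeta|/2})\bigr),
\qquad\Upsilon(\zeta)={\rm sign}(\Re\zeta)\,\frac\pi\beta\Bigl(\zeta-\frac{\i\beta}2\Bigr).
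\label{Rasym}
\end{equation}
The minimal form factor of the staircase model is
\begin{equation}
R^\beta(\zeta)=R_0^\beta(\zeta)R_1^\beta(\zeta-\theta_0)R_1^\beta(\zeta+\theta_0).
\label{R}
\end{equation}
At $\beta=2\pi$ it is the function denoted $R(-\zeta)$ in~\cite{LP}. With $\varrho=|R_1(\theta_0)|$ we have
\begin{equation}
R^\beta(\zeta)=S(\zeta)R^\beta(-\zeta),\qquad
R(\zeta)R(\zeta+\i\pi)=\frac{\sinh\zeta}{\sinh\zeta+\i\cosh\theta_0},\qquad R'(0)=-\i\varrho^2 .
\label{RS}
\end{equation}

For rapidities $X=(\theta_1,\dots,\theta_N)$ and signs $\ep_j=\pm1$ we always write
$$
\zeta_j=\theta_j+\tfrac{\i\pi}2\ep_j,\qquad\theta_{ij}=\theta_i-\theta_j,\qquad\zeta_{ij}=\zeta_i-\zeta_j .
$$
The form factors of the trace $\Theta$ of the energy-momentum tensor vanish for odd~$N$. For even $N$ they are~\cite{FMS,KM,Luk97}
\begin{equation}
F_N^\Theta(X)=\frac{\pi\varrho^N}{2\cosh\theta_0}\sum_\ep\e^{-\theta_0\sum_j\ep_j}\prod_{i<j}R(\zeta_{ij})^{\ep_i\ep_j}.
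\label{FTheta}
\end{equation}
By (\ref{RS}) the sum is $\prod_{i<j}R(\theta_{ij})$ times a rational function of the $\e^{\theta_j}$, and $F_2^\Theta=2\pi R(\theta_{12})/R(\i\pi)$. The $C$-function at the distance $x$ is~\cite{Zam86,Cardy}
\begin{equation}
C(x)=\frac32\int_x^\infty dy\,y^3\sum_{N=2,4,\dots}\int_{\R^N}\frac{d^NX}{(2\pi)^NN!}\,|F_N^\Theta(X)|^2\,\e^{-y\sum_j\cosh\theta_j}.
\label{C}
\end{equation}

\begin{theorem}
\label{th:stair}
For every integer $k\ge1$ and every $s$ with $k-1<s<k$,
\begin{equation}
\lim_{\theta_0\to\infty}C\bigl(\e^{-s\theta_0/2}\bigr)=c_{k+2}=1-\frac6{(k+2)(k+3)} .
\end{equation}
\end{theorem}

To describe the steps between the plateaus, we give each particle a color $a\in\{1,\dots,k\}$. Put $\chi_{ab}=\chi_{|a-b|}$ and $R^\beta_{ab}=R^\beta_{|a-b|}$, where $\chi_j=0$ and $R^\beta_j=1$ for $j\ge2$. Then $A_{ab}=2\chi_{ab}(0)$ is the Cartan matrix of type~$A_k$. Let $\bN=(N_1,\dots,N_k)\ne0$ be a list of nonnegative even integers, $N=\sum N_a$ and $\bN!=\prod N_a!$. Let $a_1\le\dots\le a_N$ be the sequence in which the color $a$ occurs $N_a$ times. We call $\ep$ \emph{neutral} if the signs of each color add up to zero. Define
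\begin{equation}
f^\beta_\bN(X)=\sum_{\ep\ \rm neutral}\ \prod_{i<j}R^\beta_{a_ia_j}(\zeta_{ij})^{\ep_i\ep_j},
\qquad e_\bN=-\partial_\beta f^\beta_\bN\big|_{\beta=2\pi},
\label{f}
\end{equation}
and introduce the measure on $\R^N$ modulo common shifts
\begin{equation}
d\sigma_\bN=48\pi^2\,|e_\bN(X)|^2\,\frac{d\theta_1\cdots d\theta_{N-1}}{(2\pi)^N\,\bN!}.
\end{equation}
Let $\sigma^{(k)}$ be the sum of the $\sigma_\bN$ over the lists with all $N_a>0$. We denote the total mass by $|\cdot|$, and put
$$
M_k^2=\sum_{a_j=k}\e^{\theta_j}\sum_{a_j=1}\e^{-\theta_j},\qquad\varpi(x)=\frac14\int_x^\infty y^3K_0(y)\,dy .
$$
Here $K_0$ is the Macdonald function, so that $\varpi$ decreases from $1$ to~$0$.

\begin{theorem}
\label{th:sum}
For every $k\ge1$,
\begin{equation}
\sum_{\bN}|\sigma_\bN|=\frac{k(k+1)}{k+3},\qquad
|\sigma^{(k)}|=\frac{12}{(k+1)(k+2)(k+3)}=c_{k+2}-c_{k+1}.
\label{sumrule}
\end{equation}
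The shape of the $k$th step is given, for $x>0$, by
\begin{equation}
\lim_{\theta_0\to\infty}C\bigl(x\,\e^{-(k-1)\theta_0/2}\bigr)=c_{k+1}+\int\varpi(xM_k)\,d\sigma^{(k)} .
\label{step}
\end{equation}
\end{theorem}

We will see that $2\pi M_k^2e_\bN$ is the roaming limit of $F^\Theta_N$ on the $k$th step, the limit considered in~\cite{DST}. So the second identity in (\ref{sumrule}) is the sum rule for the flow $\cM_{k+2}\to\cM_{k+1}$. The number in the first one is the central charge of the coset $SU(k+1)_2/U(1)^k$, as expected in~\cite{CFK,CF}. For $k=1$ the two-particle term is $e_2=-\i\sinh\frac{\theta_{12}}2/(4\cosh^2\frac{\theta_{12}}2)$, and its mass is indeed~$\frac12$.

\section{Free field representation and the roaming limit}
\label{sec:line}

\subsection{Derivative with respect to the temperature}

Put
\begin{equation}
F_N^\beta=\sum_\ep w^\beta_\ep,\qquad
w_\ep^\beta(X)=\varrho^N\prod_j(\i\ep_j)\prod_{i<j}R^\beta(\zeta_{ij})^{\ep_i\ep_j},\qquad
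E_N=-\partial_\beta F^\beta_N\big|_{\beta=2\pi},
\end{equation}
and let $M^2=\sum_j\e^{\theta_j}\sum_j\e^{-\theta_j}$ be the squared invariant mass.

\begin{lemma}
\label{lem:E}
We have $F_N=0$ for $N\ge1$, and $F^\Theta_N=2\pi M^2E_N$ for even $N\ge2$.
\end{lemma}

\begin{proof}
Write $X=(\theta_1,X')=(\theta_1,\theta_2,X'')$. Since $S(\theta\pm\i\pi)=1/S(\theta)$, exchanging two neighboring arguments multiplies $F_N^\beta$ by the $S$ matrix. By (\ref{Rprop}), $F^\beta_N(\theta_1+\i\beta,X')=F^\beta_N(X',\theta_1)$. For real $X'$ the only poles in the strip $0\le\Im\theta_1\le\Re\beta$ are at $\theta_{1j}=\i\pi$ and $\theta_{1j}=\i(\beta-\pi)$. At the first one two points with opposite signs coincide, and their factors with the other points cancel. The second one is reduced to the first by cyclicity. With $y=\theta_{12}-\i\pi$ this gives
\begin{equation}
F_N^\beta(X)=\frac{\varrho^2}{(R^\beta)'(0)}\left(\frac1y-\frac\Sigma{y-\i(\beta-2\pi)}\right)F^\beta_{N-2}(X'')+\text{holomorphic},
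\label{poleline}
\end{equation}
where $\Sigma=\prod_{j\ge3}S(\theta_{j2}+\i\pi)$. The prefactor equals $\i$ at $\beta=2\pi$. As $\Re\theta_1\to\pm\infty$, the terms with $\ep_1=\pm1$ cancel by (\ref{Rasym}), so that $F_N^\beta\to0$.

Divide $F_N$ by $\prod_{i<j}R(\theta_{ij})$. The quotient is symmetric and $2\pi\i$-periodic in each variable. It is regular at $\theta_{1j}=0$ because $S(0)=-1$. By induction and (\ref{poleline}) it has no poles at all, and hence it vanishes.

Now differentiate in $\beta$. Since $F_N=0$, the function $E_N$ obeys the exchange and cyclicity equations at $\beta=2\pi$. So $E_N/\prod R$ is a rational function of $\e^{\theta_1}$ that vanishes at $0$ and~$\infty$. For $N=2$ formula (\ref{poleline}) gives the principal part $-1/y^2$, whence $E_2=R(\theta_{12})/(4R(\i\pi)\cosh^2\frac{\theta_{12}}2)$, as claimed. For $N>2$ it gives a simple pole with the residue $\i(1-\Sigma)E_{N-2}(X'')$. The same residue equation holds for $M^2E_N$ and for~$F_N^\Theta$. By induction $(F_N^\Theta-2\pi M^2E_N)/\prod R$ is entire and bounded in each variable, so it is a constant. For $N\ge4$ the conservation of the energy-momentum tensor makes $F_N^\Theta$ vanish on the hypersurface $\sum\e^{-\theta_j}=0$ (see \cite{FMS} and \cite[Section~6.3]{LP}). Hence the constant is zero.
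\end{proof}

Integrating over common shifts of the rapidities in (\ref{C}), we obtain
\begin{equation}
C(x)=\int\varpi(xM)\,d\sigma,\qquad
d\sigma=48\pi^2\sum_{N=2,4,\dots}|E_N|^2\,\frac{d\theta_1\cdots d\theta_{N-1}}{(2\pi)^NN!}.
\label{Csigma}
\end{equation}

\subsection{An upper bound}

The function $\chi(t)=1-\cos\theta_0t/\cosh\frac{\pi t}2$ is nonnegative, and $R^\beta$ is given by (\ref{Rj}) with $\chi$ in place of~$\chi_j$. For $|\Im\zeta|<\pi/2$ define $g_\zeta\in L^2(\R)$ by
$$
g_\zeta(t)=\Bigl(\frac{\chi(t)}{2t\sinh\pi t}\Bigr)^{1/2}\e^{-\i t\zeta}.
$$
In the bosonic Fock space over $L^2(\R)$ take the coherent vectors $\Exp g$, with $\langle\Exp g',\Exp g\rangle=\e^{\langle g',g\rangle}$. We have
\begin{equation}
\e^{\langle g_{\zeta'},g_\zeta\rangle}=1/R(\bar\zeta'-\zeta+\i\pi).
\label{cov}
\end{equation}

\begin{lemma}
\label{lem:iso}
For smooth $\psi$ with compact support in the chamber $\theta_1>\dots>\theta_N$, the limit
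$$
\Phi(\psi)=\lim_{\varepsilon\to+0}\int\frac{d^NX}{(2\pi)^N}\,\psi(X)\sum_\ep w_\ep(X)\Exp\Bigl(\sum_j\ep_jg_{\zeta_j-\i\ep_j\varepsilon}\Bigr)
$$
exists. The map $\Phi$ is an isometry on the direct sum over $N$ of the $L^2$ spaces of the chambers, with the measures $d^NX/(2\pi)^N$.
\end{lemma}

\begin{proof}
Let primes refer to a second function $\psi'$ of $N'$ variables. By (\ref{cov}) and $\overline{R(\zeta)}=R(-\bar\zeta)$, the scalar product of the two integrands tends to the sum that defines
$$
F_{N'+N}(\theta'_{N'}+\i\pi,\dots,\theta'_1+\i\pi,\theta_1,\dots,\theta_N),
$$
where the primed points carry the signs $-\ep_j'$. Different terms, however, come with different boundary values. With $y=\theta_j'-\theta_i$, the singular factors are $1/R(y+\i0)$ for $\ep_i=\ep_j'=1$ and $1/R(-y+\i0)$ for $\ep_i=\ep'_j=-1$. The supports avoid the diagonals, so locally each variable occurs in at most one singular factor. Hence the limit exists as a distribution when the two regulators are removed independently. This proves the existence of~$\Phi(\psi)$.

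Substitute $1/R(y+\i0)=1/R(y-\i0)+2\pi\varrho^{-2}\delta(y)$ and expand. All remaining singular factors now have the common prescription $y-\i0$. Each delta function sets equal two points with opposite signs. Their factors with a third point either cancel or combine into an $S$ matrix that does not depend on the sign of that point. Thus the sum over the remaining signs is a regular factor times a boundary value of $F$ of the remaining points. By Lemma~\ref{lem:E} it vanishes unless no points remain. In that case $N=N'$ and $X=X'$. The pairs are then nested, all their mutual factors cancel, and we are left with $\prod_j2\pi\delta(\theta_j'-\theta_j)$.
\end{proof}

\begin{proposition}
\label{prop:bound}
For every $\theta_0$ we have $|\sigma|\le1$.
\end{proposition}

\begin{proof}
Let $v(t)=t/(2\sinh\pi t)$, so that $\int v^2dt=1/12\pi$. For $g=\sum_j\ep_jg_{\zeta_j}$ put $\hat g(x)=(2\pi)^{-1/2}\int v^{1/2}g\,\e^{\i tx}dt$. This function is square integrable even for $\Im\zeta_j=\pm\pi/2$. At $\beta=2\pi$ we have $\partial_\beta\log R^\beta(\zeta)=\int\chi\,\e^{\i t\zeta}dt/(4\sinh^2\pi t)$. Together with $\sum_\ep w_\ep=0$ this gives
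$$
E_N=-\frac12\sum_\ep w_\ep\int_\R\hat g(x)^2\,dx .
$$
Let $E_N^l$ be the same expression with the integral restricted to $|x|<l/2$. There is a two-particle vector $\Psi_l$ with $\langle\Psi_l,\Exp g\rangle=-\frac12\int_{-l/2}^{l/2}\hat g^2dx$. Its norm satisfies
$$
\|\Psi_l\|^2=\frac12\iint v(t)v(t')\,\frac{\sin^2\frac l2(t+t')}{\pi^2(t+t')^2}\,dt\,dt'\le\frac12\cdot\frac l{2\pi}\cdot\frac1{12\pi}.
$$
By Lemma~\ref{lem:iso} and the Bessel inequality,
$$
\sum_N\int_{\R^N}|E_N^l|^2\frac{d^NX}{(2\pi)^NN!}\le\frac l{48\pi^2}.
$$
A common shift of the rapidities shifts $\hat g$. So if $\theta_N=sl$ with $|s|<\frac12$ and the differences are fixed, then $E_N^l\to E_N$ as $l\to\infty$. Divide by $l$ and apply Fatou's lemma.
\end{proof}

\subsection{The limit of a single term}

\begin{lemma}
\label{lem:roam}
We have $f_\bN=0$. As $\theta_0\to\infty$,
$E_N(\theta_1+a_1\theta_0,\dots,\theta_N+a_N\theta_0)\to e_\bN(X)$
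uniformly on compact subsets of~$\R^N$.
\end{lemma}

\begin{proof}
Let $i<j$. By (\ref{Rasym}) and (\ref{R}), up to a factor $1+o(1)$,
$$
R^\beta\bigl(\zeta_{ij}+(a_i-a_j)\theta_0\bigr)=R^\beta_{a_ia_j}(\zeta_{ij})\times
\begin{cases}\e^{-\pi\theta_0/\beta},&a_j=a_i,\\
\e^{-\pi(\zeta_{ij}-\i\beta/2)/2\beta},&a_j=a_i+1,\\
1,&a_j\ge a_i+2.\end{cases}
$$
Let $Q_a$ be the sum of the signs of color~$a$. The factors in the first line produce $\exp\frac{\pi\theta_0}{2\beta}(N-\sum_aQ_a^2)$, which suppresses the terms that are not neutral. In a neutral term the factors in the second line cancel, and $\prod(\i\ep_j)=1$. Hence $\varrho^{-N}\e^{-\pi N\theta_0/2\beta}F_N^\beta\to f^\beta_\bN$ uniformly in~$\beta$. It remains to use $F_N=0$ and $\varrho\,\e^{\theta_0/4}\to1$.
\end{proof}

\section{Current algebra on a circle}
\label{sec:circle}

\subsection{Currents and traces}

Fix $k$ and a length $\ell>1$, and put $n=k+1$, $\tau=2\pi/\ell$, $q=\e^{-\pi\tau/2}$. The matrix $\chi_{ab}(t)$ is positive definite, uniformly in~$t$. Consider the unitary Fock space of the oscillators
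$$
[{\sf b}_{a,m},{\sf b}_{b,m'}]=m\,\chi_{ab}(\tau m)\,\delta_{m+m',0},\qquad{\sf b}_{a,m}^*={\sf b}_{a,-m}.
$$
Let $\cF$ be its tensor product with the space that has an orthonormal basis labeled by $\mu\in(\Z+\frac12)^n$. Let $\alpha_a\in\Z^n$ be the standard simple roots of $sl_n$, and put $p_a=\frac12(\mu,\alpha_a)$. Let $u_a$ act by multiplication by $\i^{\sum_{j\le a+1}(\mu_j-1/2)}$ followed by the shift $\mu\to\mu+\alpha_a$. Then $u_au_{a+1}=\i u_{a+1}u_a$, while $u_a$ and $u_b$ commute for $|a-b|\ge2$. The energy is $K=\tau{\sf d}$, where $\sf d$ is the oscillator level plus $\frac14|\mu|^2$. With $z^s=\e^{-\i\tau s\zeta}$ define
\begin{gather}
V_a^\ep(\zeta)=\sqrt\tau\,u_a^\ep\,z^{\ep p_a+1/2}\exp\Bigl(\ep\sum_{m>0}\frac{{\sf b}_{a,-m}}mz^m\Bigr)\exp\Bigl(-\ep\sum_{m>0}\frac{{\sf b}_{a,m}}mz^{-m}\Bigr),\notag\\
T_a(\theta)=V_a^+\bigl(\theta+\tfrac{\i\pi}2\bigr)+V_a^-\bigl(\theta-\tfrac{\i\pi}2\bigr).
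\label{T}
\end{gather}
We have $V_a^\ep(\zeta)^*=V_a^{-\ep}(\bar\zeta)$ and $\e^{sK}V_a^\ep(\zeta)\e^{-sK}=V_a^\ep(\zeta+\i s)$. For a fixed color the $V_a^\pm$ are free fermions, with $V_a^\ep(\zeta)V_a^{-\ep}(\zeta')=\i/(\zeta-\zeta')+O(1)$. In particular, the Fourier modes of $T_a$ are bounded operators, and the adjoint of a mode is a mode.

For adjacent colors the oscillators contract to $\gamma(\e^{\i\tau(\zeta-\zeta')})^{\ep\ep'}$, where $\gamma(z)=(q^3z;q^4)_\infty/(qz;q^4)_\infty$. Put
$$
B(\theta)=\i\,\e^{\i\tau\theta/2}\gamma(\e^{\i\tau\theta})/\gamma(\e^{-\i\tau\theta}).
$$
This function has modulus one on the real line. Modulo $\ell$ and $2\pi\i$ it has one simple zero, at $\i\pi/2$, and one simple pole, at~$3\pi\i/2$. From $\gamma(qz)\gamma(z/q)=1/(1-z)$ and Poisson summation we get
\begin{gather}
B(\theta+\ell)=-B(\theta),\qquad B(\theta+\i\pi)=1/B(\theta),\notag\\
\varphi(\theta):=\frac{B'(\theta)}{\i B(\theta)}=\sum_{m\in\Z}\frac{\tau\,\e^{\i\tau m\theta}}{2\cosh\frac{\pi\tau m}2}=\sum_{j\in\Z}\frac1{\cosh(\theta+j\ell)}.
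\label{B}
\end{gather}
Therefore $T_a(\theta)T_b(\theta')=S_{ab}(\theta-\theta')T_b(\theta')T_a(\theta)$ in the sense of analytic continuation, with
$$
S_{aa}=-1,\qquad S_{a,a\pm1}=\pm B,\qquad S_{ab}=1\quad(|a-b|\ge2).
$$
We write $T[X]$ for the continued product $T_{a_1}(\theta_1)\cdots T_{a_N}(\theta_N)$, with the colors in any order. It is a sum of normal ordered exponentials whose coefficients are regular for real~$X$.

The currents satisfy $T_a(\theta+\ell)=\eta_aT_a(\theta)$, where $\eta_a=-(-1)^{\mu_a-\mu_{a+1}}$. Put $\eta_I=\prod_{a\in I}\eta_a$. For $\nu\in\{\pm1\}^k$ let $P_\nu$ be the projector onto the subspace where $\eta_a=\nu_a$ for all~$a$. Then $P_\nu T_b=T_bP_{\nu^b}$, where $\nu^b$ is $\nu$ with the signs at $b\pm1$ reversed. Define
\begin{equation}
\omega_\beta(\,\cdot\,)=\frac{\Tr(\e^{-\beta K}\,\cdot\,)}{\Tr\e^{-\beta K}},\qquad
F_\nu^\beta(X)=\omega_\beta(P_\nu T[X]),\qquad E_\nu=-\partial_\beta F_\nu^\beta\big|_{\beta=2\pi},
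\end{equation}
and $\omega=\omega_{2\pi}$. For $I\ne\emptyset$ the operator $\eta_I$ is, up to a sign, a product of at least two of the factors $(-1)^{\mu_j-1/2}$. The $\mu_j$ are independent, and each such factor is odd in~$\mu_j$. Hence
\begin{equation}
\omega_\beta(P_\nu)=2^{-k},\qquad\omega_\beta(\mu_jP_\nu)=0 .
\label{vev}
\end{equation}
This is the reason for the half-integer zero modes.

Only neutral terms contribute to the trace. For ordered colors the Wick theorem gives
\begin{gather}
\omega_\beta\Bigl(\eta_I\prod_jV_{a_j}^{\ep_j}(\zeta_j)\Bigr)=\const^N\,\omega_\beta\bigl(\eta_I\e^{-\i\tau(\mu,Y)/2}\bigr)\prod_{i<j}\cR_{a_ia_j}(\zeta_{ij})^{\ep_i\ep_j},
\qquad Y=\sum_j\ep_j\zeta_j\alpha_{a_j},
\label{wick}\\
\cR_{ab}(\zeta)=\exp\biggl(-\frac{\i\tau A_{ab}}4\zeta-\sum_{m\ne0}\frac{\chi_{ab}(\tau m)\,\e^{\i\tau m\zeta}}{m(1-\e^{-\beta\tau m})}\biggr).\notag
\end{gather}
For another order of the colors the $u_a$ contribute a constant phase. The function $\cR_{aa}$ is entire, with simple zeros on $\ell\Z+\i\beta\Z$. The function $\cR_{a,a\pm1}$ is an exponential times $\prod_{j\ge0}\gamma(\e^{\i\tau\zeta-j\beta\tau})\gamma(\e^{-\i\tau\zeta-(j+1)\beta\tau})$. So it and its inverse are holomorphic in the same strips as $R_1^\beta$ and~$1/R_1^\beta$.

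With $b=a_1$, the functions $G_\nu=F^\beta_\nu$ satisfy the equations
\begin{equation}
\begin{gathered}
G_\nu(\dots,\theta_i,\theta_{i+1},\dots)=S_{a_ia_{i+1}}(\theta_{i,i+1})\,G_\nu(\dots,\theta_{i+1},\theta_i,\dots),\\
G_\nu(\theta_1+\i\beta,X')=G_{\nu^b}(X',\theta_1),\qquad G_\nu(\theta_1+\ell,X')=\nu_b\,G_\nu(\theta_1,X'),
\end{gathered}
\label{axioms}
\end{equation}
in which the colors move together with the rapidities. For real $X'$, the poles of $F_\nu^\beta$ in the strip $0\le\Im\theta_1\le\Re\beta$ are at $\theta_{1j}=\i\pi$ and $\i(\beta-\pi)$ modulo $\ell$, for $a_j=b$. We call them kinematic. If $a_2=b$ and $y=\theta_{12}-\i\pi$, then as in (\ref{poleline})
\begin{equation}
F_\nu^\beta(X)=\frac{\i F_\nu^\beta(X'')}y-\frac{\i\Sigma F^\beta_{\nu^b}(X'')}{y-\i(\beta-2\pi)}+\text{holomorphic},
\qquad\Sigma=\prod_{j\ge3}S_{a_jb}(\theta_{j2}+\i\pi).
\label{pole}
\end{equation}

\subsection{A vanishing lemma}

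\begin{lemma}
\label{lem:van}
Fix $\bN\ne0$ with even entries, a color $a$ and $\theta_*\in\R$. Let $G_\nu$ be meromorphic functions, given for all orders of the colors, that satisfy (\ref{axioms}) with $\beta=2\pi$. Suppose that for generic real $X'$ they are holomorphic in $0\le\Im\theta_1\le2\pi$, except that for $a_1=a$ they may have simple poles at $\theta_*+\frac{3\pi\i}2+\ell\Z$. Then $G_\nu=0$.
\end{lemma}

\begin{proof}
Put $N_0=N_{k+1}=0$. There is a color $b$ such that
\begin{equation}
N_b-\tfrac12(N_{b-1}+N_{b+1})\ge1+\delta_{ab}.
\label{max}
\end{equation}
Indeed, if the maximum of $N_b$ is attained once, the left side is at least $2$ there. Otherwise it is at least $1$ at both the first and the last maximum, and one of these differs from~$a$.

Place a particle of color $b$ first, and consider $G_\pm=G_\nu\pm G_{\nu^b}$ as functions of~$\theta_1$. They are multiplied by $\nu_b$ under the shift by $\ell$, and by $\pm\prod_{j>1}S_{a_jb}(\theta_{j1})$ under the shift by~$2\pi\i$. Since $\int_0^\ell\varphi=\pi$, the second multiplier has the winding number $-\frac12(N_{b-1}+N_{b+1})$. Suppose that $G_+$ or $G_-$ is not identically zero. By the argument principle, the number of its zeros minus the number of its poles in a period cell is $\frac12(N_{b-1}+N_{b+1})$. It has at most $\delta_{ab}$ poles. Since $S_{bb}=-1$, it vanishes at the $N_b-1\ge1$ other rapidities of color~$b$. In view of (\ref{max}), these are all its zeros, they are simple, and the number of poles is exactly~$\delta_{ab}$.

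Now move one of these other rapidities slightly. The multipliers do not change. The ratio of the new function to the old one is then an elliptic function with a single simple pole, which is impossible.
\end{proof}

By (\ref{vev}), (\ref{pole}) and induction on $N$, the lemma gives
\begin{equation}
F_\nu(X)=0\qquad(N\ge1).
\label{Fzero}
\end{equation}
It follows that $E_\nu$ satisfies (\ref{axioms}) with $\beta=2\pi$, and that $E_\nu=0$ for $N=0$. The principal part of $E_\nu$ at $y=0$ is
\begin{equation}
-\frac{2^{-k}}{y^2}\quad(N=2),\qquad\frac\i y\bigl(E_\nu(X'')-\Sigma E_{\nu^b}(X'')\bigr)\quad(N>2).
\label{Epole}
\end{equation}

\subsection{The particle basis}

Let $\Omega=(\e^{-2\pi K}/\Tr\e^{-2\pi K})^{1/4}$. By a \emph{word} we mean $P_\nu$ times a product of Fourier modes of the currents. In the space of Hilbert--Schmidt operators on $\cF$, let $\Pi$ be the orthogonal projector onto the closed span of the operators $\Omega\,O\,\Omega$, where $O$ is a word. For a family $G_\nu(X)$, given for all numbers of particles, put
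\begin{equation}
\|G\|^2=2^k\sum_\nu\sum_{N_1,\dots,N_k\ge0}\int_{[0,\ell]^N}|G_\nu(X)|^2\frac{d^NX}{(2\pi)^N\bN!}.
\end{equation}

\begin{proposition}
\label{prop:parseval}
For a Hilbert--Schmidt operator $\Psi$ let $G_\nu(X)=\Tr(\Psi^*\,\Omega P_\nu T[X]\Omega)$, understood as a distribution. Then $\|G\|=\|\Pi\Psi\|$. In particular,
\begin{equation}
\|E\|^2=\bigl\|\Pi\,(K-\omega(K))\,\Omega^2\bigr\|^2 .
\label{parseval}
\end{equation}
\end{proposition}

\begin{proof}
Order the particles by color, and within each color by decreasing rapidity in $(0,\ell)$. For smooth $\psi$ with compact support in this chamber put
$$
\Phi_\nu(\psi)=2^{k/2}\int\frac{d^NX}{(2\pi)^N}\,\psi(X)\,\Omega P_\nu T[X]\Omega .
$$
Regularize it by the replacement $\zeta_j\to\zeta_j-\i\ep_j\varepsilon$ inside the normal ordered exponentials. The scalar product of two integrands tends to
$$
2^k\delta_{\nu\nu'}\,\omega\bigl(T[\theta'_{N'}+\i\pi,\dots,\theta_1'+\i\pi]\,P_\nu T[X]\bigr).
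$$
Singular factors arise only from points of the same color with equal signs, and they have the same boundary values as in Lemma~\ref{lem:iso}. As there, substitute $\i/(y+\i0)=\i/(y-\i0)+2\pi\delta(y)$. Each delta function removes a pair $V^-V^+$ and leaves exchange factors independent of the other signs. By (\ref{Fzero}) only the complete nested pairing survives, with the coefficient $2^k\omega(P_\nu)=1$. So the $\Phi_\nu$ are isometries, with orthogonal ranges for different $\nu$ and~$\bN$.

The matrix elements of $T[X]$ between vectors of finite energy are continuous in~$X$. Hence the formula for $\Phi_\nu(\psi)$ holds, in matrix elements, for every $\psi\in L^2$. By the exchange relation we may also integrate over the whole cube, with the colors in any order.

It remains to identify the closed span of the ranges. The product of a mode of $T_a$ and $T[X]$ is the Fourier coefficient of $T[\theta,X]$ on a contour with large $\Im\theta$. Move this contour to the real line. The only poles crossed are $\theta=\theta_j+\i\pi$ with $a_j=a$. Their residues are $T[X\setminus\theta_j]$ times bounded functions of~$X$. By induction, $\Omega\,O\,\Omega$ is a multiple of $\Phi_\nu$ of an exponential monomial, plus vectors $\Phi_\nu(\psi)$ with fewer particles. For each $\nu$ the monomials that occur form a basis of $L^2([0,\ell]^N)$. A second induction shows that the two closed spans coincide.
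\end{proof}

\section{Relation to the quantum affine algebra}
\label{sec:uq}

\begin{proposition}
\label{prop:var}
If $\ell\to\infty$ through values for which $q$ is transcendental, then
$$
\|E\|^2=\frac\ell{48\pi^2}\,\frac{k(k+1)}{k+3}+O(\log^2\ell).
$$
\end{proposition}

We use three known results. Let $\sf Q$ and $\sf P$ be the root and weight lattices of $sl_n$, and let $[m]=(q^m-q^{-m})/(q-q^{-1})$.

(i) The level one modules $L(\Lambda_j)$ of $U_q(\widehat{sl}_n)$ have the following realization~\cite{FJ}. The oscillators obey $[{\sf a}_{a,m},{\sf a}_{b,-m}]=[A_{ab}m][m]/m$. The shifts $\e^{\alpha_a}$ of the weight $\lambda\in\Lambda_j+{\sf Q}$ anticommute for adjacent colors, and $\partial_a=(\lambda,\alpha_a)$. The currents are
\begin{align*}
x_a^\pm(z)&=\exp\Bigl(\pm\sum_{m>0}\frac{q^{\mp m/2}}{[m]}{\sf a}_{a,-m}z^m\Bigr)\exp\Bigl(\mp\sum_{m>0}\frac{q^{\mp m/2}}{[m]}{\sf a}_{a,m}z^{-m}\Bigr)\e^{\pm\alpha_a}z^{\pm\partial_a+1},\\
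\psi^\pm_a(z)&=q^{\pm\partial_a}\exp\Bigl(\pm(q-q^{-1})\sum_{m>0}{\sf a}_{a,\pm m}z^{\mp m}\Bigr).
\end{align*}
The Drinfeld coproduct~\cite{DI} makes $L(\Lambda_j)\otimes L(\Lambda_0)$ a module of level two, with
\begin{align*}
\Delta x_a^+(z)&=x_a^+(z)\otimes1+\psi_a^-(q^{1/2}z)\otimes x_a^+(qz),\\
\Delta x_a^-(z)&=1\otimes x_a^-(z)+x_a^-(qz)\otimes\psi_a^+(q^{1/2}z).
\end{align*}
Its Heisenberg generators are $H_{a,\pm m}=q^{-m/2}{\sf a}^{(1)}_{a,\pm m}+q^{m/2}{\sf a}^{(2)}_{a,\pm m}$, $m>0$.

(ii) For transcendental $q$, an integrable module in the category $\cal O$ is a direct sum of irreducible highest weight modules, and these have the classical characters~\cite{Lusztig}.

(iii) Consider a nonzero level two string function of $\widehat{sl}_n$, or a nonzero branching function of a product of two level one modules, as a series in~$\e^{-s}$. It has the asymptotics $\kappa s^h\e^{\pi^2c/6s}(1+O(s))$ as $s\to0$, uniformly in $|\arg s|\le\pi/4$~\cite{KP,KW}. For string functions $h=k/2$ and $c=c^*:=2(n^2-1)/(n+2)$. For branching functions $h=0$ and $c=2k-c^*$.

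\begin{proof}[Proof of Proposition \ref{prop:var}]
In $L(\Lambda_j)\otimes L(\Lambda_0)$ the operators
$$
{\sf b}_{a,\pm m}=\frac m{[2m]}\bigl(q^{m/2}{\sf a}^{(1)}_{a,\pm m}-q^{-m/2}{\sf a}^{(2)}_{a,\pm m}\bigr)\qquad(m>0)
$$
commute with the $H_{a,m}$. They satisfy the relations of Section~\ref{sec:circle}, because $[A_{ab}m]/[2m]=\chi_{ab}(\tau m)$. Put
$$
p_a=\tfrac12(\partial_a^{(1)}-\partial_a^{(2)}),\qquad p_a'=\tfrac12(\partial_a^{(1)}+\partial_a^{(2)}),\qquad
\e^{\alpha_a}\otimes1=D_au_a,\qquad1\otimes\e^{\alpha_a}=D_au_a^{-1}.
$$
Here $u_a$ shifts $\lambda^{(1)}-\lambda^{(2)}$, while $D_a$ shifts $\lambda^{(1)}+\lambda^{(2)}$, commutes with all $u_b$ and has the same commutation relations as~$u_a$. This reproduces the required signs, since $\i\cdot\i=-1$ and $\i\cdot\i^{-1}=1$. Substitution into the coproduct gives, with $z=q^{-1}\e^{-\i\tau\theta}$,
\begin{equation}
\Delta x_a^\pm(z)=\exp\Bigl(\pm\sum_{m>0}\frac{q^{\mp m}}{[2m]}H_{a,-m}z^m\Bigr)\exp\Bigl(\mp\sum_{m>0}\frac{q^{\mp m}}{[2m]}H_{a,m}z^{-m}\Bigr)D_a^{\pm1}z^{\pm p_a'+1/2}\,\frac{T_a(\theta)}{\sqrt\tau}.
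\label{factor}
\end{equation}
For both signs the first term of the coproduct gives $V_a^+$ at the point $z$, and the second gives $V_a^-$ at~$q^2z$.

Call a word \emph{even} if each color occurs in it an even number of times. Even words preserve the subspace $\cF_\mu\subset\cF$ whose zero modes lie in $\mu+2{\sf Q}$. The other words map it to an orthogonal subspace, so they do not contribute to (\ref{parseval}). Let $\bar\mu\in\sf P$ be the projection of $\mu$ onto the span of the roots, and choose $j$ with $\bar\mu\in\Lambda_j+{\sf Q}$. Then $\cF_\mu$ is identified with the space of vectors of weight $\bar\mu$ in $L(\Lambda_j)\otimes L(\Lambda_0)$ that are annihilated by all $H_{a,m}$, $m>0$. The two gradings agree up to a constant.

The tensor product has the same weights as the classical one, so it is integrable. By (ii) it is a direct sum of irreducible modules $L(\Lambda)$ of level two with the classical multiplicities. Let $\cM_{\Lambda,\bar\mu}$ be the space of Heisenberg vacuum vectors of weight $\bar\mu$ in~$L(\Lambda)$. Remove the two exponentials from (\ref{factor}). The modes of the resulting operators preserve every submodule, and their products of weight zero are, up to scalars, exactly the even words. Conversely, take any element of weight zero of the algebra, apply it to a vacuum vector and project back to the vacuum space. By (\ref{factor}) the result is given by a combination of even words. So $\cM_{\Lambda,\bar\mu}$ is irreducible under the even words. Up to isomorphism and a shift of degree there are finitely many such modules, since the action on $\cF_\mu$ depends only on $\bar\mu$ modulo~$2\sf Q$.

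The span of the even words is closed under taking adjoints. The lowest degree subspace of an irreducible module is the joint kernel of the words that lower the degree. Hence bounded intertwiners preserve it, and by Schur's lemma the modules remain irreducible and inequivalent after completion. We obtain a finite orthogonal decomposition
$$
\cF=\bigoplus_\iota\cM_\iota\otimes\cB_\iota,\qquad{\sf d}=\bigoplus_\iota({\sf d}_\iota\otimes1+1\otimes{\sf d}'_\iota),
$$
in which the even words generate all bounded operators on the factors~$\cM_\iota$. The projector $\Pi$ therefore replaces ${\sf d}_\iota'$ by its thermal mean. Let $\omega^\iota$ be the state $\omega$ conditioned on the summand $\iota$, and let $\pi_\iota$ be the probability of that summand. Then (\ref{parseval}) becomes
\begin{equation}
\|E\|^2=\sum_\iota\pi_\iota\Bigl(\tau^2\,{\rm Var}_{\omega^\iota}({\sf d}_\iota)+\bigl(\omega^\iota(K)-\omega(K)\bigr)^2\Bigr).
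\label{var}
\end{equation}

The character of $\cM_\iota$ is a string function times $\prod_m(1-\e^{-sm})^k$. The character of $\cB_\iota$ is a finite sum of branching functions times theta series of one variable, which come from the sum over $\mu_1+\dots+\mu_n$. By (iii), in the sector $|\arg s|\le\pi/4$,
$$
\log\Tr_{\cM_\iota}\e^{-s{\sf d}_\iota}=\frac{\pi^2(c^*-k)}{6s}+O(\log|s|^{-1}),\qquad
\log\Tr_{\cM_\iota\otimes\cB_\iota}\e^{-s{\sf d}}=\frac{\pi^2k}{6s}+O(\log|s|^{-1}).
$$
Differentiate by the Cauchy formula at $s=2\pi\tau$. The first term in the brackets in (\ref{var}) is $(c^*-k)\ell/48\pi^2+O(\log\ell)$. The means $\omega^\iota(K)$ differ from each other by $O(\log\ell)$. Finally, $c^*-k=k(k+1)/(k+3)$.
\end{proof}

\section{The infinite volume limit}
\label{sec:limit}

Put $W(X)=2^k\sum_\nu|E_\nu(X)|^2$. This function is invariant under permutations and common shifts, and it is $\ell$-periodic in each rapidity. Define
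\begin{equation}
\sigma_{\bN,\ell}=\frac{48\pi^2}\ell\int_{[0,\ell]^N}W(X)\frac{d^NX}{(2\pi)^N\bN!},
\qquad\text{so that}\quad\sum_\bN\sigma_{\bN,\ell}=\frac{48\pi^2}\ell\|E\|^2 .
\end{equation}
We show that the tail of this series is small uniformly in $\ell$, and that each term converges.

\subsection{A bound on the number of particles}

Fix a color $a$ and $\theta_*\in\R$. Let $\nu'$ be $\nu$ with the sign $\nu_a$ reversed, and define
$$
(\Gamma G)_\nu(X)=G_{\nu'}(X)\prod_{a_j=a}B(\theta_j-\theta_*).
$$
The operator $\Gamma$ preserves the norm. By (\ref{B}) it also preserves the equations (\ref{axioms}) at $\beta=2\pi$. We will see that $E-\Gamma E$ is the set of form factors of an operator linear in the free field.

Let ${\sf h}_m=\sum_b\chi^{-1}_{ab}(\tau m){\sf b}_{b,m}$ for $m\ne0$, where $\chi^{-1}$ is the inverse matrix, and let ${\sf h}_0=\mu_1+\dots+\mu_a$. Then $[{\sf h}_m,V_b^\ep(\zeta)]=\ep\,\delta_{ab}\e^{-\i\tau m\zeta}V_b^\ep(\zeta)$. Put
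$$
\xi(\zeta)=\varphi\bigl(\zeta-\theta_*-\tfrac{\i\pi}2\bigr)=\sum_m\xi_m\e^{-\i\tau m\zeta}\quad(0<\Im\zeta<\pi),
\qquad|\xi_m|=\frac\tau{1+\e^{\pi\tau m}},
$$
and
$$
\Xi=\sum_m\xi_m{\sf h}_m,\qquad U_\nu(X)=\Tr(\Omega^2\,\Xi\,\Omega^2P_\nu T[X]).
$$
By Proposition~\ref{prop:parseval},
\begin{equation}
\|U\|^2\le\|\Omega\,\Xi\,\Omega\|^2=\sum_{m\ne0}|\xi_m|^2\frac{m\,\chi^{-1}_{aa}(\tau m)}{2\sinh\pi\tau m}+\frac{\tau^2}4\omega({\sf h}_0^2)\le\const,
\label{Unorm}
\end{equation}
uniformly in $\ell$ and~$\theta_*$.

\begin{lemma}
\label{lem:identity}
We have $E-\Gamma E=U$.
\end{lemma}

\begin{proof}
Move ${\sf h}_m$ around the trace. We find that $U_\nu$ is obtained from the sum over $\ep$ that defines $F_\nu$ by inserting
$$
\xi_0{\sf h}_0+\sum_{a_j=a}\ep_jh(\zeta_j),\qquad h(\zeta)=\sum_{m\ne0}\frac{\xi_m\e^{-\i\tau m\zeta}}{2\sinh\pi\tau m},
$$
to the left of $P_\nu$ in each term. The series for $h$ converges for $-\pi<\Im\zeta<2\pi$, and
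$$
h(\zeta+\i\pi)-h(\zeta-\i\pi)=\xi(\zeta)-\xi_0 .
$$
This relation continues $h$ to $\Im\zeta<3\pi$, with simple poles at $\theta_*+2\pi\i+\ell\Z$ only. So, apart from the kinematic poles, $U_\nu$ has only the poles allowed in Lemma~\ref{lem:van}. The same is true of~$\Gamma E$.

The exchange and periodicity equations for $U$ are evident. Consider cyclicity. When $V_a^{\ep_1}(\zeta_1+2\pi\i)$ is taken around the trace, the insertion changes by $\ep_1\xi(\zeta_1+\i\pi)$. Here the term $\ep_1\xi_0$ comes from the commutator with~${\sf h}_0$. Since $\xi(\zeta+\i\pi)=-\xi(\zeta)$, the change equals $\xi(\theta_1+\frac{3\pi\i}2)$ for both values of~$\ep_1$. It therefore multiplies the full sum $F$, which vanishes by (\ref{Fzero}). Thus $U$ satisfies (\ref{axioms}).

The same computation gives the kinematic residue of $U_\nu$ at $y=0$, for $a_1=a_2=b$:
$$
\i U_\nu(X'')-\i\Sigma\bigl(U_{\nu^b}(X'')+\delta_{ab}\,\varphi(\theta_2-\theta_*)F_{\nu^b}(X'')\bigr).
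$$
For $N=0$ we have $U_\nu=0$ by (\ref{vev}). So for $N=2$ the residue is $-\i2^{-k}\delta_{ab}\varphi(\theta_2-\theta_*)$. On the other hand,
$$
B(\theta_1-\theta_*)B(\theta_2-\theta_*)=1-\i y\varphi(\theta_2-\theta_*)+O(y^2).
$$
Together with (\ref{Epole}), this shows that for $N=2$ the function $E-\Gamma E$ has a simple pole with the same residue. For $N>2$ the term with $F$ vanishes, and $E$, $\Gamma E$ and $U$ all obey the second formula in (\ref{Epole}). By induction on $N$, the difference $E-\Gamma E-U$ has no kinematic poles, and it vanishes by Lemma~\ref{lem:van}.
\end{proof}

\begin{proposition}
\label{prop:tight}
For $N_*\ge2$,
$$
\sum_{\bN:\ \max N_a>N_*}\sigma_{\bN,\ell}\le\frac\const{\min(\ell,\log N_*)},
$$
where the constant depends only on~$k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:identity} and (\ref{Unorm}), $\|E-\Gamma^2E\|\le2\|U\|\le\const$. The operator $\Gamma^2$ is multiplication by $\e^{2\i\vartheta(\theta_*)}$, where $\e^{\i\vartheta(\theta_*)}=\prod_{a_j=a}B(\theta_j-\theta_*)$. Integration over $\theta_*$ gives
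\begin{equation}
\frac1\ell\sum_\bN\int_{[0,\ell]^N}W(X)\,{\cal I}_a(X)\frac{d^NX}{(2\pi)^N\bN!}\le\const,\qquad
{\cal I}_a(X)=\int_0^\ell\sin^2\vartheta(\theta_*)\,d\theta_* .
\label{dirichlet}
\end{equation}
It suffices to prove that ${\cal I}_a\ge\kappa\min(\ell,\log N_a)$.

Put $\phi=-\vartheta'=\sum_{a_j=a}\varphi(\theta_j-\theta_*)$. By (\ref{B}), $|\phi'|\le\phi$, and $\phi\ge1$ at each particle of color~$a$. Divide the circle into $\lfloor\ell\rfloor$ equal arcs, and call an arc good if $\phi\ge1$ somewhere on it. On a good arc $\phi\ge\e^{-2}$, and $\phi$ varies by at most the factor~$\e^2$. Changing the integration variable to $\vartheta$, we see that each good arc contributes at least an absolute constant to~${\cal I}_a$.

Let $g$ be the number of good arcs, and suppose that $g<\lfloor\ell\rfloor$. Some arc contains at least $N_a/g$ particles of color $a$, and on it $\phi\ge N_a/(g\cosh2)$. Within the distance $2g$ from this arc there is a point with $\phi<1$. Hence $N_a\le4g\e^{2g}\le\e^{4g}$. Thus $g\ge\min(\lfloor\ell\rfloor,\frac14\log N_a)$.
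\end{proof}

\subsection{The limit at a fixed number of particles}

\begin{proposition}
\label{prop:conv}
For every $\bN$ we have $\sigma_{\bN,\ell}\to|\sigma_\bN|$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
We apply Poisson summation to both factors in (\ref{wick}). Let $\hat R_{ab}=R^\beta_{ab}\,\e^{-A_{ab}\Upsilon/2}$. For $|\Re\zeta|<\ell$,
$$
\cR_{ab}(\zeta)=\const_{|a-b|}\,\e^{-\tau A_{ab}\zeta^2/4\beta}R^\beta_{ab}(\zeta)\prod_{j\ne0}\hat R_{ab}(\zeta+j\ell).
$$
Indeed, the second logarithmic derivatives agree by the Poisson formula, and the symmetry $\zeta\to\i\beta-\zeta$ fixes the linear term. For the zero modes,
$$
\omega_\beta\bigl(\eta_I\e^{-\i\tau(\mu,Y)/2}\bigr)=\bigl(1+O(\e^{-\kappa\ell})\bigr)\,\e^{-\tau(Y,Y)/4\beta}\sum_{\bv\in\Z^n+\bv_I}\varsigma_\bv\,\e^{2\pi((\bv,Y)-\ell|\bv|^2)/\beta}.
$$
Here $|\varsigma_\bv|=1$ and $\varsigma_0=1$, and the vector $\bv_I\in\{0,\frac12\}^n$ is zero only for $I=\emptyset$.

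For neutral $\ep$ we have $\sum_{i<j}\ep_i\ep_jA_{a_ia_j}\zeta_{ij}^2=-(Y,Y)$, so the Gaussian factors cancel. The constants combine into the $N$th power of a factor independent of~$\ep$. The residue of $V^+V^-$ at coinciding points shows that the square of this factor is $2\pi/\beta+O(\e^{-\kappa\ell})$.

Suppose that all $\theta_j$ lie in $[0,\ell-\ell/N]$. By (\ref{Rasym}) the product of the factors $\hat R$ is $1+O(\e^{-\kappa\ell})$. Let $Q(x)=\sum_{\theta_j<x}\ep_j\alpha_{a_j}$. Neutrality gives
$$
\sum_{i<j}\ep_i\ep_jA_{a_ia_j}|\theta_{ij}|=-\int_0^\ell|Q|^2dx,\qquad\Re Y=-\int_0^\ell Q\,dx .
$$
By (\ref{Rasym}), the term with the label $\bv$ is therefore bounded by
$$
\const\cdot\exp\Bigl(\const\,|\bv|-\Re\frac\pi{2\beta}\int_0^\ell|Q(x)+2\bv|^2dx\Bigr).
$$
Since $Q=0$ on an interval of length $\ell/N$, the terms with $\bv\ne0$ add up to $O(\e^{-\kappa\ell})$. The term with $\bv=0$ is bounded. We conclude that
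$$
F^\beta_\nu(X)=2^{-k}(2\pi/\beta)^{N/2}f^\beta_\bN(X)+O(\e^{-\kappa\ell}),
$$
uniformly in $X$ and~$\beta$. The Cauchy formula and $f_\bN=0$ give $W=|e_\bN|^2+O(\e^{-\kappa\ell})$.

Finally, cut the circle at the largest gap between the particles. This identifies the configurations on the circle, modulo rotations, with a set of configurations on the line, modulo shifts. The configurations in this set have diameter at most $\ell-\ell/N$, and its volume is $O(\ell^{N-1})$. The set increases to the whole space as $\ell\to\infty$. The claim follows by monotone convergence.
\end{proof}

\section{Sum rules and the staircase}
\label{sec:proofs}

Let $\ell\to\infty$ through values with transcendental~$q$. By Proposition~\ref{prop:var}, $\sum_\bN\sigma_{\bN,\ell}\to k(k+1)/(k+3)$. Propositions~\ref{prop:tight} and~\ref{prop:conv} allow us to pass to the limit term by term. This proves the first identity in (\ref{sumrule}).

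Suppose that the colors present in $\bN$ do not form an interval. Then $f^\beta_\bN$ is a product of two factors, each of which vanishes at $\beta=2\pi$, and so $e_\bN=0$. If they do form an interval, $e_\bN$ does not depend on its position. Hence
$$
\frac{k(k+1)}{k+3}=\sum_{j=1}^k(k-j+1)\,|\sigma^{(j)}| .
$$
The left side equals $k-2+6/(k+3)$ and vanishes at $k=0$ and $k=-1$. Its second difference gives the second identity in (\ref{sumrule}). In particular,
\begin{equation}
\sum_{j=1}^k|\sigma^{(j)}|=c_{k+2},\qquad\sum_{j=1}^\infty|\sigma^{(j)}|=1 .
\label{total}
\end{equation}

We now return to the staircase model. Fix $\varepsilon>0$. By (\ref{total}) we can choose finitely many lists $\bN=(N_1,\dots,N_j)$ with positive entries, and for each of them a compact set of configurations, with total mass greater than $1-\varepsilon$. We take each set invariant under permutations within the colors. Map these sets into the configuration space of the staircase model by $\theta_i\to\theta_i+a_i\theta_0$, followed by all permutations. For large $\theta_0$ the images of different sets are disjoint, and each set has $N!/\bN!$ disjoint copies. By Lemma~\ref{lem:roam} the measure $\sigma$ on the image converges to~$\sigma_\bN$. On the same image
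$$
M=\e^{(j-1)\theta_0/2}M_j\,(1+o(1)).
$$
By Proposition~\ref{prop:bound}, the complement of all the images has $\sigma$-measure at most $\varepsilon+o(1)$. Since $0\le\varpi\le1$ and $\varepsilon$ is arbitrary, formula (\ref{Csigma}) gives, for $s\ge0$ and $x>0$,
$$
\lim_{\theta_0\to\infty}C\bigl(x\,\e^{-s\theta_0/2}\bigr)=\sum_{j<s+1}|\sigma^{(j)}|+\sum_{j=s+1}\int\varpi(xM_j)\,d\sigma^{(j)} .
$$
The last sum is empty unless $s$ is an integer. For $k-1<s<k$ we obtain Theorem~\ref{th:stair}, and for $s=k-1$ we obtain (\ref{step}). This completes the proof of both theorems.\qed

\section{Conclusion}

The form factor series of the staircase model reproduces the central charges of all the unitary minimal models. The height of each step is a second difference of the central charges of the level two parafermions, which enter through the modules of $U_q(\widehat{sl}_n)$ generated by the currents. The heights add up to the central charge of the free boson, and this excludes any further contribution in the roaming limit.

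Our results concern the two-point function of the trace of the energy-momentum tensor. We have not proved that other correlation functions on a plateau converge to those of the minimal model, and we have no rate of convergence in~$\theta_0$. A natural next problem is to obtain the Kac dimensions in the same way. The identity of Lemma~\ref{lem:identity} would then need an analog for the order and disorder fields of~\cite{HDT}.

\begin{thebibliography}{99}\small
\bibitem{Smirnov} F.~A.~Smirnov, \emph{Form factors in completely integrable models of quantum field theory}, World Scientific, 1992.
\bibitem{Zam86} A.~B.~Zamolodchikov, Irreversibility of the flux of the renormalization group in a 2D field theory, JETP Lett.\ 43 (1986) 730.
\bibitem{Cardy} J.~L.~Cardy, Central charge and universal combinations of amplitudes in two-dimensional theories away from criticality, Phys.\ Rev.\ Lett.\ 60 (1988) 2709.
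\bibitem{AlZ} Al.~B.~Zamolodchikov, Resonance factorized scattering and roaming trajectories, J.~Phys.\ A39 (2006) 12847 (preprint of 1991).
\bibitem{Luk97} S.~Lukyanov, Form factors of exponential fields in the sine-Gordon model, Mod.\ Phys.\ Lett.\ A12 (1997) 2543.
\bibitem{FL} B.~Feigin and M.~Lashkevich, Form factors of descendant operators: free field construction and reflection relations, arXiv:0812.4776.
\bibitem{LP} M.~Lashkevich and Y.~Pugai, Form factors in sinh- and sine-Gordon models, deformed Virasoro algebra, Macdonald polynomials and resonance identities, Nucl.\ Phys.\ B877 (2013) 538.
\bibitem{ADM} C.~Ahn, G.~Delfino and G.~Mussardo, Mapping between the sinh-Gordon and Ising models, Phys.\ Lett.\ B317 (1993) 573.
\bibitem{DST} P.~Dorey, G.~Siviour and G.~Tak\'acs, Form factor relocalisation and interpolating renormalisation group flows from the staircase model, arXiv:1412.8442.
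\bibitem{HDT} D.~X.~Horv\'ath, P.~E.~Dorey and G.~Tak\'acs, Roaming form factors for the tricritical to critical Ising flow, arXiv:1604.05635.
\bibitem{DMS} G.~Delfino, G.~Mussardo and P.~Simonetti, Correlation functions along a massless flow, Phys.\ Rev.\ D51 (1995) 6620.
\bibitem{CFK} O.~A.~Castro-Alvaredo, A.~Fring and C.~Korff, Form factors of the homogeneous sine-Gordon models, hep-th/0004089.
\bibitem{CF} O.~A.~Castro-Alvaredo and A.~Fring, Decoupling the $SU(N)_2$-homogeneous sine-Gordon model, hep-th/0010262.
\bibitem{Koz} K.~K.~Kozlowski, On convergence of form factor expansions in the infinite volume quantum Sinh-Gordon model in 1+1 dimensions, arXiv:2007.01740.
\bibitem{Luk95} S.~Lukyanov, Free field representation for massive integrable models, Commun.\ Math.\ Phys.\ 167 (1995) 183.
\bibitem{JM} M.~Jimbo and T.~Miwa, \emph{Algebraic analysis of solvable lattice models}, AMS, 1995.
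\bibitem{Nied} M.~Niedermaier, Varying the Unruh temperature in integrable quantum field theories, hep-th/9807041.
\bibitem{LW} J.~Lepowsky and R.~L.~Wilson, The structure of standard modules I, Invent.\ Math.\ 77 (1984) 199.
\bibitem{JS} M.~Jimbo and J.~Shiraishi, A coset-type construction for the deformed Virasoro algebra, Lett.\ Math.\ Phys.\ 43 (1998) 173.
\bibitem{DLMN} C.~Dong, H.~Li, G.~Mason and S.~P.~Norton, Associative subalgebras of the Griess algebra and related topics, in \emph{The Monster and Lie algebras}, de Gruyter, 1998.
\bibitem{FMS} A.~Fring, G.~Mussardo and P.~Simonetti, Form factors for integrable Lagrangian field theories, the sinh-Gordon model, hep-th/9211053.
\bibitem{KM} A.~Koubek and G.~Mussardo, On the operator content of the sinh-Gordon model, Phys.\ Lett.\ B311 (1993) 193.
\bibitem{FJ} I.~B.~Frenkel and N.~Jing, Vertex representations of quantum affine algebras, Proc.\ Natl.\ Acad.\ Sci.\ USA 85 (1988) 9373.
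\bibitem{DI} J.~Ding and K.~Iohara, Drinfeld comultiplication and vertex operators, q-alg/9608003; Generalization of Drinfeld quantum affine algebras, Lett.\ Math.\ Phys.\ 41 (1997) 181.
\bibitem{Lusztig} G.~Lusztig, Quantum deformations of certain simple modules over enveloping algebras, Adv.\ Math.\ 70 (1988) 237; \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{KP} V.~G.~Kac and D.~H.~Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, Adv.\ Math.\ 53 (1984) 125.
\bibitem{KW} V.~G.~Kac and M.~Wakimoto, Modular and conformal invariance constraints in representation theory of affine algebras, Adv.\ Math.\ 70 (1988) 156; Branching functions for winding subalgebras and tensor products, Acta Appl.\ Math.\ 21 (1990) 3.
\end{thebibliography}

\end{document}
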